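# A population-independent generic test of general relativity using catalogs of compact binary coalescences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests of General Relativity (GR) with gravitational-wave catalogs currently rely on a model of the source population, on simulated catalogs, or on approximations valid for loud signals. We construct a test that needs none of these. We show that post-Newtonian inspiral waveforms obey exact polynomial identities among finitely many matched filter outputs, and that every first-order departure from the waveform family violates one of them. In Gaussian noise, the identities yield bounded statistics whose mean is exactly zero for every GR source, at every signal-to-noise ratio, even after a detection threshold is applied. The false alarm probability of the resulting test stays below a prescribed level for any sequence of sources, however often the catalog is inspected. With $N$ events, the test finds deviations of order $N^{-1/2}$ if they are an unknown continuous function of the source parameters, and of order $N^{-1/4}$ if they vary arbitrarily within a compact class, up to powers of $\ln\ln N$. Neither exponent can be improved, even by a test that knows the source parameters. For loud signals, statistics of the same kind approach the Cramér–Rao bound. All results are analytic.

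## I. INTRODUCTION

Coalescing compact binaries let us observe gravity where it is both strong and rapidly varying. In General Relativity (GR), the post-Newtonian (PN) coefficients of the inspiral phase are fixed by a few source parameters, so each signal overdetermines them. The LIGO, Virgo, and KAGRA collaborations now test such predictions on large catalogs [1, 2]. A deviation too small to be seen in any one event can only be found by accumulating many, and any bias in the single-event analysis then accumulates with it.

Several approaches have been developed:

1. Li *et al.* [3] introduced the framework now called TIGER [4]. Bayes factors for deformations of the PN coefficients are multiplied across events and averaged into an odds ratio, whose threshold is set with simulated GR catalogs. On the basis of examples, they argued that generic deviations will be found if they cause a dephasing comparable to a shift of a few percent in a low-order coefficient. Products of fixed-prior Bayes factors can, however, favor GR ever more strongly when a smaller deviation is present [5, 6].
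2. Hierarchical tests infer the distribution of the deviation parameters [7, 8], or the fraction of deviating events [9]. Payne *et al.* [10] showed that an incorrect astrophysical prior biases hierarchical tests, and fitted a parametric source population along with the deviation. Selection effects can be modeled too [11]. The conclusions remain conditional on those models.
3. In the linear signal approximation, detectability is governed by the part of the deviation orthogonal to the GR waveforms [12, 13]. Passenger *et al.* [14] combine the residuals of loud events coherently and calibrate the result on simulated catalogs.
4. Arun *et al.* [15] proposed checking the relations among the PN coefficients directly. This has recently been done with single-event posteriors [16].

To our knowledge, none of these methods comes with a proof that its false alarm probability is controlled, at finite signal-to-noise ratio (SNR), when the population is unknown. The obstacle is the incidental parameter problem of Neyman and Scott [17]. Every event brings its own masses, distance, and arrival time, which enter the waveform nonlinearly. Maximizing or marginalizing over them generally leaves a bias that does not average away.

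We therefore ask: "Does every signal in the catalog belong to the GR family, whatever its parameters?" We construct one test, with the fixed threshold $1/\beta$, that has the following properties:

- Its false alarm probability is at most $\beta$ for any sequence of GR sources, with selection effects and continuous monitoring included.
- It eventually rejects GR for any fixed population that contains a nonzero fraction of non-GR signals.
- It finds small deviations at the best possible rates in the number of events.

The rates $N^{-1/2}$ and $N^{-1/4}$ are familiar from a toy model in which the deviation is measured directly, with Gaussian error and no source parameters [6]. Our main result is that they can be attained for the nonlinear inspiral waveform, at any fixed SNR, with no knowledge of the population. It rests on a complete set of polynomial identities for that waveform.

Several of our tools are borrowed. Integrating by parts to obtain linear equations for a signal's coefficients is the modulating function method [18], which Betser applied to chirps [19]. Unbiased estimation of polynomials of a Gaussian mean is classical [20] and has been used to estimate algebraic sets [21]. Stein's identity [22] has been applied to truncated data in [23]. Events are combined by the betting construction of sequential statistics [24, 25], and the lower bounds use the standard $\chi^2$ method [26].

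Section II introduces the waveforms and derives the identities. Section III builds the test, and Section IV determines what it can find. Limitations and next steps are discussed in Section V. Masses are expressed in seconds.

## II. WAVEFORM MODEL AND THE IDENTITIES IT OBEYS

### A. Model waveforms, noise, and selection

We work in a band $I=[f_-,f_+]\subset(0,\infty)$ on which the noise spectral density $S_n$ is continuous and positive. Signals belong to the real Hilbert space $H$ of complex square-integrable functions on $I$, with

$$\langle g|h\rangle=4\,\mathrm{Re}\int_I \frac{g^*(f)\,h(f)}{S_n(f)}\,df. \tag{1}$$

The data are $d=h+\sigma n$. This means that the outputs $\langle g|d\rangle$ of filters $g\in H$ are jointly Gaussian, with means $\langle g|h\rangle$ and covariances $\sigma^2\langle g|g'\rangle$. The optimal SNR is $\|h\|/\sigma$. The noise level $\sigma$ is fixed except in Section IV D.

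The model waveforms are

$$h(\theta;f)=c\,\mathcal A(f)\exp\Big[i\sum_{k=1}^m x_k u_k(f)\Big],\qquad \theta=(c,x). \tag{2}$$

Here $c\neq0$ is complex, $\mathcal A$ is continuous and nowhere zero, and $1,u_1,\dots,u_m$ are linearly independent smooth real functions. Imaginary parts of the $x_k$ describe amplitude corrections. The theory confines $x$ to a smooth real submanifold $\Sigma\subset\mathbb C^m$, about which we assume the following.

> **Condition A.** At each point of $\Sigma$, every normal vector is the gradient of a real polynomial in $(\mathrm{Re}\,x,\mathrm{Im}\,x)$ that vanishes on all of $\Sigma$.

We write $\mathcal W$ for the family (2). Taking a logarithmic derivative in $f$ shows that $\theta\mapsto h(\theta)$ is injective.

The data are cut into stretches on a fixed grid, each with independent noise and at most one signal. A stretch enters the catalog if the outputs of a fixed finite set of filters lie in a nonempty open set $U$. An SNR threshold over a template bank is an example. The probability of selection, $p_{\rm det}(h)$, is continuous and positive. Given the earlier entries and its own signal $h_A$, the $A$th entry $d_A$ is distributed as $h_A+\sigma n$ conditioned on selection. The symbol $E_h$ denotes the noise average *before* selection.

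Finally, let $\mathcal G$ be the set of physically allowed GR signals, a compact subset of the closure of $\mathcal W$. It may include $h=0$, which accounts for triggers caused by the Gaussian noise. The hypothesis to be tested is:

> $\mathcal H_{\rm GR}$: every $h_A$ belongs to $\mathcal G$.

The $h_A$ need not be independent or identically distributed.

### B. Relations among the phase coefficients

Let us verify Condition A for the nonspinning restricted TaylorF2 waveforms at 2PN order, the family studied in [3]. We use the leading-order amplitude $\mathcal A=f^{-7/6}$ and take $f_+$ below the last stable orbit frequency of all sources. Then $x=(t_c,\psi_0,\psi_2,\psi_3,\psi_4)$ and $u=(2\pi f,f^{-5/3},f^{-1},f^{-2/3},f^{-1/3})$. With total mass $M$, symmetric mass ratio $\eta$, $\mu=\pi M$, and $a=3715/756$, one has [27]

$$\psi_0=\frac{3\mu^{-5/3}}{128\eta},\quad \psi_2=\psi_0\Big(a+\frac{55}{9}\eta\Big)\mu^{2/3},\quad \psi_3=-16\pi\psi_0\mu,\quad \psi_4=\psi_0\,g_4(\eta)\,\mu^{4/3}, \tag{3}$$

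where $g_4$ is a quadratic polynomial. In defining $\Sigma$ we allow all $\mu,\eta>0$. The bound $\eta\le1/4$ is imposed through $\mathcal G$.

The surface $\Sigma$ is a graph over $(t_c,\psi_0,\psi_3)$, since

$$\mu=-\frac{\psi_3}{16\pi\psi_0},\qquad \psi_2=a\psi_0\mu^{2/3}+\frac{55}{384\mu}. \tag{4}$$

Eliminating $\mu$ gives

$$G_1\equiv\Big(\psi_2\psi_3+\frac{55\pi}{24}\psi_0\Big)^3-\frac{a^3}{256\pi^2}\,\psi_0\psi_3^5=0. \tag{5}$$

On $\Sigma$ we have $\partial G_1/\partial\psi_2=3\psi_3(a\psi_0\psi_3\mu^{2/3})^2\neq0$.

By (4), both $\mu$ and $\mu^{2/3}$ are rational functions of $(\psi_0,\psi_2,\psi_3)$ with denominators that do not vanish on $\Sigma$. The same then holds for $\mu^{1/3}$, $\eta$, and $\psi_4$. Clearing the denominator in the expression for $\psi_4$ gives a polynomial $G_2$ that vanishes on $\Sigma$ and has $\partial G_2/\partial\psi_4\ne0$ there. The gradients of $G_1$, $G_2$, and the five $\mathrm{Im}\,x_k$ are independent. They therefore span the seven-dimensional normal space, which is Condition A.

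The same argument covers the nonspinning coefficients through 3.5PN, except that $\psi_6$ contains $\ln M$ and must be left free. Leaving a coefficient free multiplies $\Sigma$ by a line and preserves Condition A. More generally, the condition holds whenever $\Sigma$ is the graph of a rational map over an open set where the denominators do not vanish.

### C. Identities among matched filter outputs

Relation (5) cannot be applied to data directly, because the coefficients depend on the signal in a highly nonlinear way. What we need are relations among filter outputs. By a *polynomial* on $H$ we mean a real polynomial in finitely many of the quantities $\langle g|h\rangle$.

> **Result 1.** Let $h_0\in\mathcal W$, and let $\nu\in H$ be orthogonal to the tangent space of $\mathcal W$ at $h_0$. Then there is a polynomial $P$ that vanishes on all of $\mathcal W$ and has $\nabla P(h_0)=\nu$. It involves at most $(m+1)(m+2)$ complex filter outputs.

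*Proof.* Let $w=4|h_0|^2/(S_n\|h_0\|^2)$, so that $\int w\,df=1$. For any signal put $r=h/h_0$. Choose real functions $e_1,\dots,e_m$ such that $1,e_1,\dots,e_m$ are orthonormal with weight $w$ and span the same space as $1,u_1,\dots,u_m$. After an invertible affine change of $x$, which preserves Condition A, the model waveforms read

$$r=c'\exp\Big[i\sum_k x_ke_k\Big], \tag{6}$$

with $c'$ a constant and $h_0$ at $x=0$.

For a real square-integrable function $b$ with $\int bw\,df=0$, the primitive $\Phi_b(f)=\int_{f_-}^f bw\,df'$ vanishes at both ends of the band. Define

$$y_b=\int b\,r\,w\,df,\qquad K_{bk}=-\int\Phi_b\,e_k'\,r\,df. \tag{7}$$

These are continuous linear functionals of $h$, so their real and imaginary parts are filter outputs. On $\mathcal W$ we have $r'=i\sum_kx_ke_k'r$, and integration by parts gives the exact relation

$$y_b=-\int\Phi_b\,r'\,df=i\sum_kK_{bk}\,x_k. \tag{8}$$

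Taking $b=e_1,\dots,e_m$ defines a vector $y$ and an $m\times m$ matrix $K$. Put

$$D=\det K,\qquad X=-i\,\mathrm{adj}(K)\,y. \tag{9}$$

By (8), $X=Dx$ on all of $\mathcal W$, including points where $D=0$.

This gives two kinds of identities. For $b$ orthogonal to $1,e_1,\dots,e_m$, and for a polynomial $G$ of degree $\ell\geq1$ that vanishes on $\Sigma$, define

$$R_b=Dy_b-i\sum_kK_{bk}X_k,\qquad \widehat G=|D|^{2\ell}\,G\Big(\frac{D^*X}{|D|^2}\Big). \tag{10}$$

For $G=0$ set $\widehat G=0$. The function $R_b$ vanishes on $\mathcal W$ by (8). The function $\widehat G$ is a homogeneous polynomial of degree $\ell$ in $|D|^2$ and the real and imaginary parts of $D^*X$. On $\mathcal W$ it equals $|D|^{2\ell}G(x)=0$.

It remains to compute the gradients. Write $h=h_0(1+\zeta)$ and decompose

$$\zeta=\zeta_0+i\sum_kv_ke_k+\zeta_\perp,$$

where $\zeta_0\in\mathbb C$, $v\in\mathbb C^m$, and $\zeta_\perp$ is orthogonal to $1,e_1,\dots,e_m$. The perturbation is tangent to $\mathcal W$ precisely when $\zeta_\perp=0$ and $v$ is tangent to $\Sigma$.

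At $r=1$, integration by parts gives $K_{bk}=\int be_kw\,df$. Hence $K=\mathbb 1+O(\zeta)$, while $K_{bk}=O(\zeta)$ for the functions $b$ in (10). Since $y=iv$, we find $X=v+O(\zeta^2)$ and

$$R_b=\int b\,\zeta_\perp w\,df+O(\zeta^2),\qquad \widehat G=\nabla G(0)\cdot v+O(\zeta^2), \tag{11}$$

where the dot is the real scalar product on $\mathbb C^m=\mathbb R^{2m}$.

Now consider the real-linear functional $\zeta\mapsto\langle\nu|h_0\zeta\rangle$. It vanishes on $\zeta_0$ and on tangent $v$. By Condition A, its dependence on $v$ is $\nabla G(0)\cdot v$ for some $G$ vanishing on $\Sigma$. Its dependence on $\zeta_\perp$ is $\mathrm{Re}\int b_1\zeta_\perp w\,df+\mathrm{Im}\int b_2\zeta_\perp w\,df$ for some real $b_1,b_2$ orthogonal to $1,e_1,\dots,e_m$. Therefore

$$P=\widehat G+\mathrm{Re}\,R_{b_1}+\mathrm{Im}\,R_{b_2} \tag{12}$$

has the required gradient. It uses the $m+1$ outputs (7) for each of $m+2$ functions $b$. ∎

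For the 2PN model, $R_b$ is a $6\times6$ determinant of filter outputs, and (12) needs at most 42 complex filters. Although the filters are built from one template, the identities hold for model waveforms arbitrarily far from it. By continuity they hold on $\mathcal G$.

For a network, take one copy of the band per detector, each with its own $c$ and $t_c$. The proof is unchanged if "constant" means constant on each copy and $\Phi_b$ is defined on each copy separately. Everything below then applies to this family, in which the amplitudes and arrival times in different detectors are unconstrained.

## III. METHOD

We first turn an identity into a statistic for one source. We then combine sources, and finally specify the statistics used in the generic test.

### A. Basic method for a single source

Let $g_1,\dots,g_n$ be orthonormal filters whose span contains the selection filters and those appearing in $P$. Write $z_j=\langle g_j|h\rangle$ and $Z_j=\langle g_j|d\rangle$, so that $Z=z+\sigma\xi$ with $\xi$ standard normal. We regard $U$ as an open subset of $\mathbb R^n$. A *window* is a smooth real function $\varphi(Z)$ with compact support in $U$.

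The obvious statistic $P(Z)$ is biased by both the noise and the selection. To see how to remove these biases, take one filter and $P=z^2$. Integration by parts against the Gaussian density shows that

$$(Z-\sigma^2\partial)^2\varphi=(Z^2-\sigma^2)\varphi-2\sigma^2Z\varphi'+\sigma^4\varphi''$$

has mean $z^2E_h\varphi$. This statistic also vanishes for all data that are not selected. The construction works for any polynomial.

> **Result 2.** For a polynomial $P$ and a window $\varphi$, the statistic
> $$T[P,\varphi]=P(Z-\sigma^2\nabla)\,\varphi \tag{13}$$
> is bounded and vanishes outside $U$. For every $h\in H$,
> $$E_hT=P(h)\,E_h\varphi,\qquad E_h[T\mid\text{selected}]=\frac{P(h)\,E_h\varphi}{p_{\rm det}(h)}. \tag{14}$$

*Proof.* The operators $Z_j-\sigma^2\partial_j$ commute with one another and map windows to windows. Stein's identity, $E_h[(Z_j-z_j)\varphi]=\sigma^2E_h\partial_j\varphi$, gives $E_h[(Z_j-\sigma^2\partial_j)\varphi]=z_jE_h\varphi$. Repeated application proves the first formula for monomials, and hence for $P$. The second follows because $T=0$ outside $U$. ∎

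If $P$ is one of our identities, the mean is exactly zero for every GR source. Neither $E_h\varphi$ nor $p_{\rm det}$ has to be computed.

We will also use the fact that the weight $E_h\varphi$ can be shaped almost at will.

> **Window property.** Every continuous function of $z\in\mathbb R^n$ that vanishes at infinity is a uniform limit of functions $E_h\varphi$, with $\varphi$ a window.

*Proof.* Otherwise, the Hahn–Banach and Riesz theorems give a nonzero finite signed measure that annihilates every $E_h\varphi$. Its convolution with the Gaussian density then vanishes on $U$. The convolution is real analytic, so it vanishes everywhere. Taking Fourier transforms shows that the measure is zero, a contradiction. ∎

### B. Combining information from multiple sources

Call a statistic $T$ *admissible* if $|T|\le1$, $T$ vanishes outside $U$, and $E_hT\le0$ for all $h\in\mathcal G$. Given admissible statistics $T_1,T_2,\dots$, define

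$$\mathcal O_N=\sum_{j=1}^\infty\sum_{l=1}^\infty\frac{1}{j(j+1)\,l(l+1)}\prod_{A=1}^N\big[1+2^{-l}T_j(d_A)\big]. \tag{15}$$

GR is rejected as soon as $\mathcal O_N\ge1/\beta$.

Like the odds ratio of [3], this is an average over subtests of products over events. When $T_j$ has zero mean, multiplying the GR distribution of the data by $1+2^{-l}T_j$ gives another normalized distribution, for every source at once. Each such factor is thus a Bayes factor from which the prior on the source parameters has cancelled.

For a false alarm probability $\beta$ and a false dismissal probability $\gamma$, both in $(0,1)$, put

$$L_N=\ln\frac{(4+\log_2N)^2}{\beta\gamma}. \tag{16}$$

> **Result 3.** (a) Under $\mathcal H_{\rm GR}$, the probability that $\mathcal O_N\ge1/\beta$ for some $N$ is at most $\beta$.
>
> (b) Let $h_1,\dots,h_N$ be any fixed signals. Suppose that for some $j$ the average of $E_{h_A}[T_j\mid\text{selected}]$ over the catalog is at least $t>0$, where
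> $$Nt^2\ge32\,\big[L_N+\ln\big(j(j+1)\big)\big]. \tag{17}$$
> Then $\mathcal O_N\ge1/\beta$ with probability at least $1-\gamma$.

*Proof.* (a) Each factor in (15) is positive and, given the earlier entries, has mean at most one. The weights sum to one. Hence $\mathcal O_N$ is a nonnegative supermartingale with $\mathcal O_0=1$. Ville's inequality [24] states that such a process ever reaches $1/\beta$ with probability at most $\beta$.

(b) Hoeffding's inequality [28] states that a sum of $N$ independent variables in $[-1,1]$ falls more than $s$ below its mean with probability at most $e^{-s^2/2N}$. Thus $\sum_AT_j(d_A)\ge Nt/2$, except with probability at most $e^{-Nt^2/8}\le\gamma$.

Choose $l$ such that $\lambda=2^{-l}$ lies in $(t/8,t/4]$. Since $\ln(1+s)\ge s-s^2$ for $|s|\le1/2$,

$$\sum_A\ln[1+\lambda T_j(d_A)]\ge N\lambda\Big(\frac t2-\lambda\Big)\ge\frac{Nt^2}{32}.$$

Condition (17) implies $t\ge N^{-1/2}$, so $l(l+1)\le(4+\log_2N)^2$. By (17), the term $(j,l)$ of (15) is therefore at least $1/\beta$ by itself. ∎

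Dropping terms from (15) preserves (a), so the sums may be truncated in practice.

### C. The general case

We describe a small deviation by

$$h=h(\theta)\,e^{\epsilon q}, \tag{18}$$

where $\epsilon$ is real and $q$ is any continuous complex function on $I$. The imaginary part of $q$ changes the phase, and the real part changes the amplitude. Let $\nu(\theta,q)$ be the component of $q\,h(\theta)$ normal to $\mathcal W$. To first order, the SNR left after subtracting the best model waveform is $|\epsilon|\,\|\nu\|/\sigma$. We call the pair $(\theta,q)$ *transverse* if $\nu\ne0$. Other deviations are absorbed, to first order, by a change of source parameters.

For an identity $P$, define the slope

$$s_P(\theta,q)=\langle\nabla P(h(\theta))\,|\,q\,h(\theta)\rangle. \tag{19}$$

By Result 1, every transverse pair has an identity with $s_P=\|\nu\|^2>0$. With the supremum norm on $q$, the transverse pairs form a separable metric space, and the open sets $\{s_P\neq0\}$ cover it. Countably many of these sets therefore suffice. Call the corresponding identities $P_1,P_2,\dots$ and their slopes $s_1,s_2,\dots$.

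Using the Gram–Schmidt process, fix a complete orthonormal sequence of filters such that the selection rule and each $P_i$ depend on finitely many of them. For each $n$ large enough to include the selection filters, fix a countable family of windows on $\mathbb R^n$ that is dense among all windows in the supremum norm. The test uses three kinds of statistics:

1. $T[P_1^2+\dots+P_J^2,\varphi]$ for each $J$, with one nonzero window $\varphi\ge0$.
2. All finite sums $\sum_iT[P_i,\varphi_i]$, with windows from the countable families.
3. For each sufficiently large $n$, the statistic $\varphi_n-\mathbb 1_U/n$ defined next.

Let $z(h)$ denote the first $n$ outputs, and put

$$F_n(h)=e^{-|z(h)|^2}\min\{1,\ \mathrm{dist}(z(h),z(\mathcal G))\}. \tag{20}$$

Let $p_*>0$ be the minimum of $p_{\rm det}$ on $\mathcal G$. By the window property, we can choose $\varphi_n$ with $|E_h\varphi_n-F_n(h)|\le p_*/n$ for all $h$.

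On $\mathcal G$, the first two kinds have zero mean by Result 2. The third has mean at most $p_*/n-p_{\rm det}(h)/n\le0$. We rescale each statistic by a positive constant so that $|T|\le1$ and arrange them all in one sequence $T_j$. From now on, $\mathcal O_N$ refers to this sequence. It depends neither on the population nor on the deviation that is actually present.

## IV. RESULTS

### A. Measurability of an arbitrary deviation

> **Result 4.** Suppose that the signals are drawn independently, before selection, from a distribution $\Pi$ on $H$ with $\Pi(\mathcal G)<1$. Then, with probability one, $\mathcal O_N$ grows exponentially in $N$.

*Proof.* Projections onto the first $n$ filters converge to the identity uniformly on the compact set $\mathcal G$. Hence $F_n(h)\to e^{-\|h\|^2}\min\{1,\mathrm{dist}(h,\mathcal G)\}$, which is positive outside $\mathcal G$.

Before rescaling, the $n$th statistic of the third kind has mean at least $F_n(h)-2/n$. By dominated convergence, its average over $\Pi$ is positive for some $n$. The corresponding $T_j$ then has some mean $t>0$ over selected events. For $\lambda=2^{-l}<t$, the mean of $\ln(1+\lambda T_j)$ is at least $\lambda t-\lambda^2>0$. The strong law of large numbers completes the proof. ∎

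Results 3 and 4 need only the third kind of statistic. They therefore hold for any compact set of waveforms, including ones with precession, higher harmonics, and merger. The abstract existence of tests of power one against weakly compact null hypotheses is known for independent, identically distributed data [29]. Such arguments do not say how large the catalog must be for a deviation of a given size. For that we need the identities.

### B. Measurability of small deviations

> **Result 5.** (a) *Deviations that vary arbitrarily.* For every compact set $\mathcal C$ of transverse pairs there are constants $C,\epsilon_0>0$ with the following property. Suppose that a subset $\mathcal S$ of the $N$ signals have the form (18), with $(\theta_A,q_A)\in\mathcal C$ and $|\epsilon_A|\le\epsilon_0$. The other signals are arbitrary. If
> $$\Big(\frac1N\sum_{A\in\mathcal S}\epsilon_A^2\Big)^{1/2}\ge C\Big(\frac{L_N}{N}\Big)^{1/4}, \tag{21}$$
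> then $\mathcal O_N\ge1/\beta$ with probability at least $1-\gamma$.
>
> (b) *Deviations determined by the source.* Let $\Theta$ be a compact set of parameters, and let $q(\theta)$ be continuous and transverse on $\Theta$. There are constants $C,\epsilon_0>0$ such that the same conclusion holds if all signals have the form $h(\theta_A)e^{\epsilon_Aq(\theta_A)}$, with $\theta_A\in\Theta$, $0\le\epsilon_A\le\epsilon_0$, and
> $$\frac1N\sum_A\epsilon_A\ge C\Big(\frac{L_N}{N}\Big)^{1/2}. \tag{22}$$

The constants depend on the compact class, the noise, the selection rule, and the chosen sequence $T_j$. They do not depend on $N$, $\beta$, $\gamma$, or on how the sources are arranged within the class.

*Proof.* (a) By compactness there are $J$ and $s_*>0$ such that $\sum_{i\le J}s_i^2\ge s_*^2$ on $\mathcal C$. Since $P_i$ vanishes on $\mathcal W$,

$$P_i\big(h(\theta)e^{\epsilon q}\big)=\epsilon\,s_i(\theta,q)+O(\epsilon^2), \tag{23}$$

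uniformly on $\mathcal C$. For small enough $\epsilon_0$, it follows that $\sum_{i\le J}P_i^2\ge s_*^2\epsilon^2/2$ whenever $|\epsilon|\le\epsilon_0$.

Take the $J$th statistic of the first kind. Its weight $E_h\varphi$ is continuous and positive, so it has a positive lower bound on the compact set of signals just considered. By (14) and $p_{\rm det}\le1$, each entry in $\mathcal S$ has mean at least $k\epsilon_A^2$, for a constant $k>0$. Every other entry has nonnegative mean, because the polynomial is a sum of squares. We may therefore take $t=kC^2(L_N/N)^{1/2}$ in Result 3(b). Since $L_N>1$, condition (17) holds once $C$ is large enough.

(b) Choose $J$ and $s_*$ as before, for the compact set of pairs $(\theta,q(\theta))$. The filter outputs separate the points of $\Theta$. By the Stone–Weierstrass theorem, each $s_i$ is therefore a uniform limit on $\Theta$ of polynomials in finitely many outputs.

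Multiply these polynomials by a cutoff and apply the window property. This gives windows $\varphi_i$ in our countable families for which $E_{h(\theta)}\varphi_i$ is as close to $s_i$ as we wish, uniformly on $\Theta$. In particular we can arrange that

$$\sum_{i\le J}s_i\,E_{h(\theta)}\varphi_i\ge s_*^2/2.$$

By (14) and (23), the statistic $\sum_iT[P_i,\varphi_i]$ has mean at least $s_*^2\epsilon/4$ for $0\le\epsilon\le\epsilon_0$, if $\epsilon_0$ is small enough. Conditioning on selection can only increase a nonnegative mean. Result 3(b) now applies as in (a). ∎

If $N$ is fixed in advance, one value of $l$ for each $j$ suffices in (15). The factor $(4+\log_2N)^2$ can then be removed from $L_N$.

### C. Optimality of the rates

> **Result 6.** Fix $h=h(\theta)\in\mathcal G$ and a continuous $q$. Consider any test on $N$ entries whose false alarm probability is at most $\beta$ when all signals equal $h$. There is a constant $C'$, independent of the test and of $N$, such that for small $\epsilon$ the probability of rejection is at most
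> $$\beta+\tfrac12\big(e^{C'N\epsilon^p}-1\big)^{1/2}. \tag{24}$$
> This holds with $p=2$ when all signals equal $he^{\epsilon q}$, and with $p=4$ for at least one sequence of signals $he^{\pm\epsilon q}$.

*Proof.* Let $\Delta_\epsilon=h(e^{\epsilon q}-1)$, and let $\Lambda_\epsilon$ be the likelihood ratio of $h+\Delta_\epsilon$ against $h$ before selection. A Gaussian integral gives

$$E_h[\Lambda_\epsilon\Lambda_{\epsilon'}]=\exp\big(\langle\Delta_\epsilon|\Delta_{\epsilon'}\rangle/\sigma^2\big).$$

For $\Lambda=\Lambda_\epsilon$ this yields $E_h(\Lambda-1)^2=O(\epsilon^2)$. If instead the sign is drawn at random, then $\Lambda=(\Lambda_\epsilon+\Lambda_{-\epsilon})/2$, and

$$E_h(\Lambda-1)^2=\frac{\|\Delta_\epsilon+\Delta_{-\epsilon}\|^2}{4\sigma^2}+O(\epsilon^4)=O(\epsilon^4).$$

Let $p_0$ and $p_1$ be the selection probabilities under the null and the alternative. After selection, the likelihood ratio is $\Lambda p_0/p_1$. Its variance under the selected null distribution is at most $(p_0/p_1^2)\,E_h(\Lambda-1)^2$. Since $p_1\to p_0>0$ as $\epsilon\to0$, this is at most $C'\epsilon^p$.

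The $\chi^2$ divergence for $N$ independent entries is then at most $(1+C'\epsilon^p)^N-1$. The probabilities of any event under the two hypotheses differ by at most half its square root, which gives (24). For random signs we have bounded an average over sign sequences, so the bound holds for at least one of them. ∎

Thus, if the deviation is small compared to $N^{-1/2}$ or $N^{-1/4}$ respectively, no test is guaranteed to reject appreciably more often than it does under GR. This is so even for a test that is told $\theta$ and $q$.

### D. Sensitivity for loud sources

We next ask how much an exactly vanishing mean costs in the constant factor. Let $T$ be any statistic with finite variance and zero mean on $\mathcal W$. Differentiating the likelihood shows that the slope of its mean along (18) is $\mathrm{Cov}(T,\langle qh|n\rangle)/\sigma$. The tangential part of $qh$ contributes nothing, so the Cauchy–Schwarz inequality gives the Cramér–Rao bound

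$$\frac{(\partial_\epsilon ET)^2}{\mathrm{Var}\,T}\le\frac{\|\nu\|^2}{\sigma^2}. \tag{25}$$

Here and below, derivatives and variances are evaluated at $\epsilon=0$.

Take $\Theta$ and $q(\theta)$ as in Result 5(b), and let $\sigma\to0$. Assume that for small $\sigma$ the selection region contains a fixed neighborhood of the signals $h(\Theta)$. This holds for an SNR threshold if each of those signals has nonzero overlap with some template.

> **Result 7.** For every $\kappa>0$ and all sufficiently small $\sigma$, there are finite sums $T^{(1)},T^{(2)}$ of statistics (13), with mean exactly zero on $\mathcal W$, such that throughout $\Theta$
> $$\partial_\epsilon ET^{(1)}\simeq\|\nu\|^2,\qquad \mathrm{Var}\,T^{(1)}\simeq\sigma^2\|\nu\|^2, \tag{26}$$
> $$\tfrac12\partial_\epsilon^2ET^{(2)}\simeq\|\nu\|^4,\qquad \mathrm{Var}\,T^{(2)}\simeq2\sigma^4\|\nu\|^4. \tag{27}$$
> Here $\simeq$ means that the ratio of the two sides is within $\kappa$ of one.

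*Proof.* Fix $\kappa'>0$. By Result 1 and compactness, $\Theta$ is covered by finitely many open sets, on each of which some identity $Q_i$ obeys $\|\nabla Q_i-\nu\|<\kappa'$. Take a partition of unity subordinate to this cover. Approximate its members uniformly by polynomials in the outputs, and multiply by a cutoff that equals one on $h(\Theta)$ and is supported in the fixed neighborhood.

This gives windows $\varphi_i$, independent of $\sigma$, for which $F=\sum_iQ_i\varphi_i$ satisfies

$$F=0,\qquad \nabla F=\sum_i\varphi_i\nabla Q_i,\qquad \|\nabla F-\nu\|<2\kappa'$$

on $h(\Theta)$. There $\nabla F$ is normal to $\mathcal W$, because each $\nabla Q_i$ is. Define

$$T^{(1)}=\sum_iT[Q_i,\varphi_i],\qquad T^{(2)}=\sum_{i,j}T[Q_iQ_j,\varphi_i\varphi_j]. \tag{28}$$

By (14), their means are $E_h\sum_iQ_i(h)\varphi_i(Z)$ and $E_h\big(\sum_iQ_i(h)\varphi_i(Z)\big)^2$. As $\sigma\to0$, the derivatives in (26) and (27) therefore tend uniformly to $\langle\nabla F|\nu\rangle$ and $\langle\nabla F|\nu\rangle^2$.

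By (13), both statistics are polynomials in $\sigma^2$ whose coefficients are fixed smooth functions of compact support:

$$T^{(1)}=F+\sigma^2F^{(1)}+\dots,\qquad T^{(2)}=F^2+\sigma^2F^{(2)}+\dots.$$

Substituting $Z=z+\sigma\xi$ gives, in root mean square and uniformly on $\Theta$,

$$T^{(1)}=\sigma\,\nabla F\cdot\xi+O(\sigma^2),\qquad T^{(2)}=\sigma^2\big[(\nabla F\cdot\xi)^2+F^{(2)}(z)\big]+O(\sigma^3).$$

The leading variances are $\sigma^2\|\nabla F\|^2$ and $2\sigma^4\|\nabla F\|^4$. Since $\|\nu\|$ has a positive lower bound on $\Theta$, the claim follows by taking first $\kappa'$ and then $\sigma$ small. ∎

Let $\rho_A=|\epsilon|\,\|\nu_A\|/\sigma$ be the residual SNR of event $A$. To leading order in $\epsilon$, and up to the tolerance $\kappa$, the catalog sums of $T^{(1)}$ and $T^{(2)}$ are displaced from zero by

$$\Big(\sum_A\rho_A^2\Big)^{1/2}\qquad\text{and}\qquad\Big(\tfrac12\sum_A\rho_A^4\Big)^{1/2} \tag{29}$$

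standard deviations. The first saturates (25). The second holds whatever the signs of the individual deviations. For equal, small $\rho_A$, the two reproduce the catalog sizes found for the idealized hierarchical test in Eqs. (20) and (21) of [6]. For loud sources and a specified direction $q$, removing the population model thus costs nothing at leading order.

### E. Examples: shifts in post-Newtonian coefficients and non-PN terms

Li *et al.* [3] considered shifts $\delta\chi_1$, $\delta\chi_2$, $\delta\chi_3$ of the 0.5PN, 1PN, and 1.5PN coefficients, as well as a "1.25PN" term. All four are transverse for the 2PN model of Section II B:

- The 0.5PN and 1.25PN terms are proportional to $f^{-4/3}$ and $f^{-5/6}$, which are not in the span of $1$ and the $u_k$.
- A shift of $\psi_2$ alone is transverse because $\partial G_1/\partial\psi_2\ne0$.
- A shift of $\psi_3$ alone changes $\mu$ at fixed $\psi_0$. Along $\Sigma$, Eq. (4) gives
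$$\frac{\partial\psi_2}{\partial\mu}\Big|_{\psi_0}=\frac1{\mu^2}\Big(\frac{a}{64\eta}-\frac{55}{384}\Big),$$
which is positive for $\eta\le1/4$. The shift leaves $\psi_2$ unchanged, so it is not tangent to $\Sigma$.

By Result 5, on any compact range of source parameters, a constant deviation of any of these types is found once it is of order $(\ln\ln N/N)^{1/2}$. If its sign and type change from event to event, order $(\ln\ln N/N)^{1/4}$ suffices. In particular, there is no floor at the level of a few percent.

### F. A note on parameter estimation

The method also gives constraints. For $\delta\chi_3>-1$, the rescaling $\psi_3\to(1+\delta\chi_3)\psi_3$ is an invertible linear map, so it preserves Condition A. One can therefore construct (15) for each trial value of $\delta\chi_3$. By Result 3(a), the set of values not yet rejected contains the true constant $\delta\chi_3$ at all times with probability at least $1-\beta$, for any population.

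## V. CONCLUSIONS AND FUTURE DIRECTIONS

We have shown that a catalog test of GR does not need a model of the source population. Inspiral waveforms obey enough polynomial identities to expose every transverse deviation, and each identity gives a statistic whose mean is exactly zero under GR, in spite of noise and selection. The resulting test has an analytic threshold, and it finds small deviations at the optimal rates. For the waveform family of [3], this replaces the expectation that sufficiently large generic deviations will be visible by a proof that covers arbitrarily small ones.

The results have three main limitations:

- We have not evaluated the constants in Result 5, and they may be large for sources near threshold. We therefore do not claim tighter bounds from present catalogs than hierarchical analyses give. Result 7 settles the constants only for loud sources and specified directions.
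- The rates are proved for waveforms of the form (2) that obey Condition A. For general models, and for signals that violate only an inequality such as $\eta\le1/4$, we have proved false alarm control and eventual detection, but no rate.
- The noise must be Gaussian with known spectrum, and $\mathcal G$ must contain the true GR signals. As in other catalog tests [30], waveform errors will eventually be reported as deviations.

An application to data could proceed as follows:

- Choose the waveform family, leaving free any coefficients that are poorly modeled.
- For a set of reference templates and directions of deviation, compute the outputs (7) and form the identities (10).
- Choose windows inside the detection region before looking at the data. They may be tuned on a population model, since an incorrect model affects only the sensitivity.
- Update a truncation of (15) after each detection, and compare it with $1/\beta$.

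The natural next steps are to optimize the windows numerically at moderate SNR, and to extend Result 1 to sums of harmonics, which obey linear differential equations of higher order.

## References

[1] LIGO Scientific, Virgo, and KAGRA Collaborations, arXiv:2603.19020 (2026).

[2] LIGO Scientific, Virgo, and KAGRA Collaborations, arXiv:2607.19293 (2026).

[3] T.G.F. Li *et al.*, Phys. Rev. D **85**, 082003 (2012); arXiv:1110.0530.

[4] M. Agathos *et al.*, Phys. Rev. D **89**, 082001 (2014).

[5] A. Zimmerman, C.-J. Haster, and K. Chatziioannou, Phys. Rev. D **99**, 124044 (2019).

[6] M. Isi, W.M. Farr, and K. Chatziioannou, Phys. Rev. D **106**, 024048 (2022); arXiv:2204.10742.

[7] M. Isi, K. Chatziioannou, and W.M. Farr, Phys. Rev. Lett. **123**, 121101 (2019).

[8] H. Zhong, M. Isi, K. Chatziioannou, and W.M. Farr, arXiv:2405.19556 (2024).

[9] K. Chandra and J. Calderón Bustillo, arXiv:2607.07070 (2026).

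[10] E. Payne, M. Isi, K. Chatziioannou, and W.M. Farr, Phys. Rev. D **108**, 124060 (2023); arXiv:2309.04528.

[11] R. Magee *et al.*, Phys. Rev. D **109**, 023014 (2024).

[12] M. Vallisneri, Phys. Rev. D **86**, 082001 (2012).

[13] B.C. Seymour, J. Golomb, and Y. Chen, arXiv:2602.17524 (2026).

[14] L. Passenger, N. Guttman, P.D. Lasky, and E. Thrane, arXiv:2610.29247 (2026).

[15] K.G. Arun, B.R. Iyer, M.S.S. Qusailah, and B.S. Sathyaprakash, Phys. Rev. D **74**, 024006 (2006).

[16] D. Chen, Z. Kang, and Z. Cao, arXiv:2609.29055 (2026).

[17] J. Neyman and E.L. Scott, Econometrica **16**, 1 (1948).

[18] M. Shinbrot, Trans. ASME **79**, 547 (1957).

[19] M. Betser, IEEE Trans. Signal Process. **57**, 4633 (2009).

[20] L.A. Stefanski, Commun. Statist. Theory Methods **18**, 4335 (1989).

[21] A. González-Sanz, G. Mordant, Á. Samperio, and B. Sen, arXiv:2508.01976 (2025).

[22] C.M. Stein, Ann. Statist. **9**, 1135 (1981).

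[23] A. Fischer, R.E. Gaunt, and Y. Swan, arXiv:2312.09344 (2023).

[24] J. Ville, *Étude critique de la notion de collectif*, Gauthier-Villars, Paris, 1939.

[25] I. Waudby-Smith and A. Ramdas, J. R. Stat. Soc. B **86**, 1 (2024).

[26] Yu.I. Ingster and I.A. Suslina, *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*, Springer, New York, 2003.

[27] A. Buonanno, B.R. Iyer, E. Ochsner, Y. Pan, and B.S. Sathyaprakash, Phys. Rev. D **80**, 084043 (2009).

[28] W. Hoeffding, J. Amer. Statist. Assoc. **58**, 13 (1963).

[29] A. Ram and A. Ramdas, arXiv:2604.03218 (2026).

[30] C.J. Moore, E. Finch, R. Buscicchio, and D. Gerosa, iScience **24**, 102577 (2021).
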